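\documentclass[reqno]{amsart}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate,hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\renewcommand{\t}{\mathfrak{t}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\HL}{\mathrm{HL}}
\newcommand{\sll}[1]{\mkern-4mu\mathbin{/\mkern-5mu/}_{\mkern-4mu{#1}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rank}{rank}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Gelfand--Cetlin abelianization at all levels}
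\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53D20 (primary); 37J35, 22E46 (secondary)}
\keywords{abelianization, Gelfand--Cetlin system, symplectic reduction}

\begin{document}

\begin{abstract}
Let $G$ be a compact connected Lie group. Crooks--Weitsman and Crooks--Pound present certain symplectic quotients of a Hamiltonian $G$-space $M$ as quotients by a Gelfand--Cetlin torus, which acts on a dense open subset of $M$. The level must lie in the principal orbit-type stratum of $M$, and must be generic there. We remove both restrictions.

A densely defined torus action with a continuous moment map has a natural reduction at each level. We construct a single map $\lambda:\g^*\to\R^b$ such that, for every $M$ and every $\xi\in\g^*$, the reduction of $M$ by $G$ at $\xi$ is canonically isomorphic to its reduction by the torus at $\lambda(\xi)$. The isomorphism identifies the Poisson algebras of smooth functions. Our map is an arbitrarily small perturbation of a Hoffman--Lane system. A Maslov index argument shows that no perturbation is needed away from finitely many walls, and the classical unitary and orthogonal systems need none at any level. We also prove that at each non-regular $\xi$, some reduction by $G$ is not homeomorphic to any ordinary torus quotient.
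\end{abstract}
\maketitle

\section{Introduction}

\subsection{Broad context}
Consider a compact connected Lie group $G$ with Lie algebra $\g$, and a connected Hamiltonian $G$-space $(M,\omega,\mu)$. Each $\xi\in\g^*$ gives a symplectic quotient
\[
M\sll{\xi}G\coloneqq\mu^{-1}(\xi)/G_\xi.
\]
Marsden and Weinstein \cite{MW} showed that this is a symplectic manifold when $G_\xi$ acts freely on the level set. In general it is a stratified symplectic space \cite{SL}, whose smooth functions come from the $G$-invariant smooth functions on $M$ \cite{ACG,SL}. To \emph{abelianize} these quotients is to describe them in terms of a torus action.

\subsection{Abelianization by Gelfand--Cetlin tori}
Symplectic implosion \cite{GJS}, symplectic contraction \cite{HMM,LaneC}, and toric contraction \cite{HL} all obtain a torus action by replacing $M$ with a singular space. Gelfand--Cetlin systems make it possible to keep $M$. Put
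\[
b\coloneqq\tfrac12(\dim G+\rank G)\qquad\text{and}\qquad\T\coloneqq\U(1)^b.
\]
Such a system is a continuous map $\lambda:\g^*\to\R^b$ for which $\lambda_M\coloneqq\lambda\circ\mu$ generates a Hamiltonian $\T$-action on a dense open subset $M_\reg\subset M$. Guillemin--Sternberg \cite{GSgc,GSthimm} constructed these systems for $\U(n)$ and $\operatorname{SO}(n)$. Hoffman--Lane \cite{HL} constructed a system $\lambda_\HL$ for every $G$ by toric degeneration.

Crooks and Weitsman \cite{CW} proved that $M\sll{\xi}G\simeq M_\reg\sll{\lambda(\xi)}\T$ for $\xi$ in a dense open subset of $\g^*_\reg$. Crooks and Pound \cite{CP} extended this to a dense open subset $\Sigma_\reg$ of the principal orbit-type stratum $\Sigma\subset\g^*$ of $M$, whatever that stratum may be. These theorems say nothing about levels outside $\Sigma$. For example, if $G$ is semisimple and acts non-trivially, they never apply to $M\sll{0}G$.

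\subsection{Subtleties at the remaining levels}\label{sec:subtleties}
If $\xi\notin\Sigma_\reg$, then the level set $\lambda_M^{-1}(\lambda(\xi))$ misses $M_\reg$, and the torus is not defined on it. The torus nevertheless determines an algebra $C^\infty(M)^\T$, consisting of the smooth functions on $M$ that are invariant on $M_\reg$. We define $M\sll{c}\T$ by identifying those points of $\lambda_M^{-1}(c)$ that this algebra fails to separate. The definition makes no reference to $G$, and gives the usual quotient at levels where the torus acts.

Two difficulties arise in comparing this space with $M\sll{\xi}G$. First, the non-abelian group $[G_\xi,G_\xi]$ can act non-trivially on $\mu^{-1}(\xi)$, and its orbits must be recovered from a torus acting elsewhere. For $M=T^*\operatorname{SU}(2)$ and $\xi=0$, the level set is a $3$-sphere that must be collapsed to a point. Second, little is known about the singular fibers of $\lambda_\HL$. The singular fibers of the unitary system are isotropic manifolds \cite{BMZ,CKO}, but the analogous statement for toric degenerations is a conjecture of Bouloc--Miranda--Zung \cite{BMZ}; see \cite[Section 1]{CL}. We need a related property, which we call \emph{rigidity} of a coadjoint orbit: a smooth function on the orbit that is constant on each regular fiber of $\lambda$ must be constant on each singular fiber.

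\subsection{Summary of results}
Definition \ref{def:datum} introduces \emph{universal Gelfand--Cetlin data}. These are maps $\lambda:\g^*\to\R^b$ that serve all orbit-type strata at once, and $\lambda_\HL$ is an example.

\begin{theorem*}
Let $G$ be a compact connected Lie group.
\begin{enumerate}[\upshape(i)]
\item There is a universal Gelfand--Cetlin datum for which every coadjoint orbit is rigid. It can be taken to be $\lambda_\HL\circ\psi$, where $\psi$ is an orbit-preserving homeomorphism of $\g^*$ arbitrarily close to the identity.
\item Let $\lambda$ be any universal Gelfand--Cetlin datum for which every coadjoint orbit is rigid. For every connected Hamiltonian $G$-space $M$ and \textbf{every} $\xi\in\g^*$, the inclusion $\mu^{-1}(\xi)\subset\lambda_M^{-1}(\lambda(\xi))$ induces an isomorphism
\[
M\sll{\xi}G\simeq M\sll{\lambda(\xi)}\T
\]
of stratified symplectic spaces, including their Poisson algebras of smooth functions.
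\item The conclusion of \textup{(ii)} holds for $\lambda_\HL$ itself whenever $G\cdot\xi$ avoids finitely many hyperplanes in its open face of the Weyl chamber. It holds at all levels for the classical systems on $\mathfrak u(n)^*$ and $\mathfrak{so}(n)^*$.
\item For each $\xi\notin\g^*_\reg$, there is a connected Hamiltonian $G$-space $M$ such that $M\sll{\xi}G$ is not homeomorphic to any symplectic quotient of a symplectic manifold by an everywhere defined Hamiltonian torus action.
\end{enumerate}
\end{theorem*}

Part (i) is Theorem \ref{thm:existence}, and part (ii) is contained in Theorem \ref{thm:main}. Part (iii) follows from Theorems \ref{thm:maslov}, \ref{thm:main}, and \ref{thm:classical}. Part (iv) is Theorem \ref{thm:obstruction}. It shows that an abelianization theorem valid at all levels cannot be formulated with ordinary torus quotients. For $\xi\in\Sigma_\reg$, the map in (ii) is that of Crooks--Pound; see Remark \ref{rem:CP}.

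The first difficulty in Section \ref{sec:subtleties} is resolved by Proposition \ref{prop:stabilizer}, which recovers the orbits of $G_\xi$ as limits of torus orbits. We address the second in two ways. One is to deform the regular fibers so that the torus moves quickly at some point of each. The other is to bound their asymptotic Maslov indices. We do not know whether the orbits on the exceptional hyperplanes in (iii) are rigid for the unperturbed system $\lambda_\HL$.

\section{Preliminaries and conventions}
Section \ref{sec:lie} fixes our Lie-theoretic notation, and Section \ref{sec:ham} recalls what we need about Hamiltonian actions.

\subsection{Coadjoint orbits and orbit-type strata}\label{sec:lie}
Fix a maximal torus $T\subset G$, a Weyl chamber $\t_+^*$, and an invariant inner product identifying $\g$ with $\g^*$. The sweeping map $\pi:\g^*\to\t_+^*$ is the continuous $G$-invariant map that restricts to the identity on $\t_+^*$. We write $\O_\eta\coloneqq G\cdot\eta$. All coadjoint stabilizers $G_\xi$ are connected.

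The orbit-type strata of $\g^*$ are the Poisson submanifolds $\Sigma=G\cdot\sigma$, where $\sigma$ is an open face of $\t_+^*$. The points of $\sigma$ have a common stabilizer $G_\sigma$. The map $\pi:\Sigma\to\sigma$ is a submersion whose fibers are coadjoint orbits, and we denote their dimension by $2u$. One has $T_\xi^*\Sigma=\g/[\g_\xi,\g_\xi]$ for $\xi\in\Sigma$ \cite[Section 3.2]{CP}. Both the Lie algebra of $\T$ and its dual are identified with $\R^b$.

\subsection{Hamiltonian spaces and their reductions}\label{sec:ham}
We write $X_f=\{f,\cdot\}$. The generating vector field of $x\in\g$ on a Hamiltonian $G$-space is $x_M=X_{\mu^x}$. All Hamiltonian $G$-spaces are non-empty and connected, and $\mu$ need not be proper. Each such space has a \emph{principal orbit-type stratum}, namely the unique stratum $\Sigma$ for which $\mu^{-1}(\Sigma)$ is open and dense in $M$ \cite[Theorem 3.1]{LMTW}.

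The algebra $C^\infty(M\sll{\xi}G)$ consists of the functions induced by restricting elements of $C^\infty(M)^G$ to $\mu^{-1}(\xi)$. It inherits a Poisson bracket from $M$ \cite{ACG,SL}. This Poisson algebra determines the strata and their symplectic forms: two points lie in the same connected stratum exactly when they are joined by finitely many Hamiltonian trajectories \cite[Section 3]{SL}. By an \emph{isomorphism} of reduced spaces, we mean a homeomorphism whose pullback is an isomorphism of Poisson algebras of smooth functions. A space isomorphic to $M\sll{\xi}G$ is therefore intrinsically a stratified symplectic space, and the isomorphism is a symplectomorphism on each stratum.

\section{Densely defined torus actions and symplectic reduction}
We define reduction by a densely defined torus action in Section \ref{sec:dense}, and compare it with reduction by $G$ in Section \ref{sec:criterion}. Section \ref{sec:stabilizer} shows that torus-invariant functions detect the non-abelian stabilizers $G_\xi$.

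\subsection{The reduced spaces}\label{sec:dense}
A \emph{densely defined Hamiltonian $\T$-action} on $(M,\omega)$ consists of a continuous map $\nu:M\to\R^b$ and a dense open set $D\subset M$. We require that $D$ be a union of fibers of $\nu$, and that $\nu\vert_D$ be a moment map for a Hamiltonian $\T$-action. Set
\[
C^\infty(M)^\T\coloneqq\{f\in C^\infty(M)\mid f\vert_D\text{ is $\T$-invariant}\}.
\]
This is the Poisson subalgebra of functions that commute with the components of $\nu$ on $D$. The following adapts the reduction procedure of Arms--Cushman--Gotay \cite{ACG}.

\begin{definition}\label{def:reduction}
For $c\in\R^b$, let $M\sll{c}\T$ be the topological quotient of $\nu^{-1}(c)$ in which $m\sim m'$ if $f(m)=f(m')$ for all $f\in C^\infty(M)^\T$. Let $C^\infty(M\sll{c}\T)$ be the algebra of functions on this quotient induced by $C^\infty(M)^\T$.
\end{definition}

\begin{lemma}\label{lem:dense}
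The Poisson bracket on $C^\infty(M)^\T$ descends to $C^\infty(M\sll{c}\T)$. If $\nu^{-1}(V)\subset D$ for some neighborhood $V$ of $c$, then $M\sll{c}\T$ is the usual reduction $D\sll{c}\T$, with its usual smooth functions.
\end{lemma}
\begin{proof}
Let $h\in C^\infty(M)^\T$, and consider an integral curve of $X_h$ starting in $D$. The set of times at which $\nu$ takes its initial value is closed. It is also open, since the corresponding fiber of $\nu$ lies in $D$ and $X_h\nu=0$ on $D$. Thus $\nu$ is constant along the curve. By density and continuity, $\nu$ is constant along every integral curve of $X_h$. If $f$ vanishes on $\nu^{-1}(c)$, then so does $\{h,f\}=X_hf$. This proves the first claim.

For the second, choose $\chi\in C_c^\infty(V)$ with $\chi(c)=1$. Given $f\in C^\infty(D)^\T$, the function $(\chi\circ\nu)f$ extends by zero to an element of $C^\infty(M)^\T$ that agrees with $f$ on $\nu^{-1}(c)$. Since $C^\infty(D)^\T$ separates orbits, the claim follows.
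\end{proof}

\subsection{A criterion for abelianization}\label{sec:criterion}
Let $(M,\omega,\mu)$ be a Hamiltonian $G$-space. Suppose that $\lambda:\g^*\to\R^b$ is continuous, that each fiber of $\lambda$ lies in a single coadjoint orbit, and that $\lambda_M=\lambda\circ\mu$ generates a densely defined Hamiltonian $\T$-action. The flow of a $G$-invariant function preserves $\mu$, and hence $\lambda_M$. It follows that
\begin{equation}\label{eq:inclusion}
C^\infty(M)^G\subset C^\infty(M)^\T.
\end{equation}
As $C^\infty(M)^G$ separates $G$-orbits, each $\T$-orbit lies in a $G$-orbit.

\begin{proposition}\label{prop:criterion}
Fix $\xi\in\g^*$ and put $c=\lambda(\xi)$. Suppose that every $f\in C^\infty(M)^\T$ is constant on $(G\cdot m)\cap\lambda_M^{-1}(c)$ for all $m\in M$. The inclusion $\mu^{-1}(\xi)\subset\lambda_M^{-1}(c)$ then induces an isomorphism $M\sll{\xi}G\simeq M\sll{c}\T$.
\end{proposition}
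\begin{proof}
By the hypothesis and \eqref{eq:inclusion}, two points of $\lambda_M^{-1}(c)$ are equivalent if and only if they lie in the same $G$-orbit. We therefore have continuous injections
\[
M\sll{\xi}G\longrightarrow M\sll{c}\T\longrightarrow M/G.
\]
The first is surjective because $\lambda_M^{-1}(c)\subset G\cdot\mu^{-1}(\xi)$. The composite is a closed embedding because $G$ is compact. Hence the first map is a homeomorphism.

Let $f\in C^\infty(M)^\T$. Its restriction to $\mu^{-1}(\xi)$ is $G_\xi$-invariant. Choose a slice $S\subset\g^*$ at $\xi$. Equivariance makes $\mu$ transverse to $S$, and $\mu^{-1}(G\cdot S)\cong G\times_{G_\xi}\mu^{-1}(S)$. Average $f\vert_{\mu^{-1}(S)}$ over $G_\xi$, extend the result $G$-invariantly, and multiply by the pullback of a $G$-invariant bump function supported in $G\cdot S$ and equal to $1$ at $\xi$. We obtain an element of $C^\infty(M)^G$ that agrees with $f$ on $\mu^{-1}(\xi)$. Together with \eqref{eq:inclusion}, this identifies the two algebras of smooth functions. Their brackets agree, as both can be computed with $G$-invariant representatives.
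\end{proof}

\subsection{Recovering the non-abelian stabilizers}\label{sec:stabilizer}
The next result involves only the invariant components of a Gelfand--Cetlin system. It implies that functions commuting with those components descend to the symplectic contraction of Hilgert--Manon--Martens \cite{HMM}, whose fibers and smooth functions were described by Lane \cite{LaneC}.

\begin{proposition}\label{prop:stabilizer}
Let $M$ have principal orbit-type stratum $\Sigma$. Suppose that $f\in C^\infty(M)$ Poisson-commutes with the components of $\pi\circ\mu$ on a dense open subset of $\mu^{-1}(\Sigma)$. Then
\[
f(g\cdot m)=f(m)\qquad\text{for all }m\in M\text{ and }g\in G_{\mu(m)}.
\]
\end{proposition}
\begin{proof}
The map $\pi\circ\mu$ is smooth on $\mu^{-1}(\Sigma)$, so $f$ commutes with its components throughout this open set. Let $\xi\in\Sigma$. The differentials at $\xi$ of the components of $\pi\vert_\Sigma$ span the annihilator of $T_\xi(G\cdot\xi)$ in $T_\xi^*\Sigma$, which is $\g_\xi/[\g_\xi,\g_\xi]$. For each $x\in\g_\xi$, the chain rule therefore gives a component of $\pi\circ\mu$ with the same differential as $\mu^x$ at every point of $\mu^{-1}(\xi)$. Hence $x_Mf=0$ on $\mu^{-1}(\xi)$. Since $G_\xi$ is connected, the conclusion holds on $\mu^{-1}(\Sigma)$.

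Now let $m$ be arbitrary, put $\xi=\mu(m)$, and identify $\g^*$ with $\g$. Each point of the compact connected homogeneous space $G_\xi\cdot m$ lies on a geodesic through $m$. It thus has the form $\exp(x)\cdot m$ with $x\in\g_\xi$ orthogonal to $\g_m$. The image of $\mathrm d\mu_m$ is $\g_m^\perp$, so there is a curve $\gamma$ with $\gamma(0)=m$ and $(\mu\circ\gamma)'(0)=x$. By choosing $m_n\in\mu^{-1}(\Sigma)$ close enough to $\gamma(1/n)$, we arrange that
\[
m_n\longrightarrow m\qquad\text{and}\qquad\mu(m_n)=\xi+x/n+o(1/n).
\]
The map $\g_\xi^\perp\times\g_\xi\to\g$, $(y,\zeta)\mapsto\Ad_{\exp y}\zeta$, is a local diffeomorphism at $(0,\xi)$. Its differential there sends $(0,x)$ to $x$. We can consequently write $\mu(m_n)=\Ad_{g_n}\zeta_n$, where $g_n\to e$, $\zeta_n\in\g_\xi$, and $n(\zeta_n-\xi)\to x$. Set
\[
x_n\coloneqq n\Ad_{g_n}(\zeta_n-\xi).
\]
Since $[\xi,\zeta_n]=0$, the element $x_n$ centralizes $\mu(m_n)$. The first paragraph gives $f(\exp(x_n)\cdot m_n)=f(m_n)$. As $x_n\to x$, we obtain $f(\exp(x)\cdot m)=f(m)$ in the limit.
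\end{proof}

\section{Universal Gelfand--Cetlin data}
Section \ref{sec:def} defines universal Gelfand--Cetlin data and rigid orbits. In Section \ref{sec:HL}, we check that the Hoffman--Lane systems are such data. Section \ref{sec:perturb} makes all orbits rigid by a small perturbation, and Section \ref{sec:maslov} proves that most of them are rigid to begin with.

\subsection{The definition}\label{sec:def}
Suppose that $\lambda:\g^*\to\R^b$ is continuous with convex image $\Lambda$, and that $\pi=p\circ\lambda$ for a linear map $p:\R^b\to\t^*$. For a stratum $\Sigma=G\cdot\sigma$ and a point $\eta\in\sigma$, put
\[
\Lambda_\sigma\coloneqq\Lambda\cap p^{-1}(\sigma),\qquad
\Delta_\eta\coloneqq\Lambda\cap p^{-1}(\eta)=\lambda(\O_\eta),\qquad
\Sigma_\reg\coloneqq\lambda^{-1}(\Lambda_\sigma^\circ),
\]
where $^\circ$ denotes relative interior. The set $\Sigma_\reg$ is open in $\Sigma$, and convexity gives $\Delta_\eta^\circ=\Delta_\eta\cap\Lambda_\sigma^\circ$. We write $\O_\reg\coloneqq\O\cap\Sigma_\reg$ for an orbit $\O\subset\Sigma$. The fibers of $\lambda$ in $\Sigma_\reg$ are called \emph{regular}.

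\begin{definition}\label{def:datum}
Such a map $\lambda$ is a \emph{universal Gelfand--Cetlin datum} if the following hold for every stratum $\Sigma$.
\begin{enumerate}[(i)]
\item The set $\O_\reg$ is dense in each orbit $\O\subset\Sigma$, and $\lambda\vert_{\Sigma_\reg}$ is a moment map for a Poisson Hamiltonian $\T$-action.
\item There are a linear map $A:\R^b\to\R^u$, injective on $\Delta_\eta$ for all $\eta\in\sigma$, and a diffeomorphism
\[
(\lambda,\theta):\Sigma_\reg\longrightarrow\Lambda_\sigma^\circ\times(\R/2\pi\Z)^u
\]
such that $a\coloneqq A\circ\lambda$ satisfies $\{a_i,a_j\}=\{\theta_i,\theta_j\}=0$ and $\{a_i,\theta_j\}=\delta_{ij}$.
\item If a sequence $\zeta_n\in\Sigma_\reg$ converges to $\zeta\in\Sigma'_\reg$ for some stratum $\Sigma'$, then $t\cdot\zeta_n\to t\cdot\zeta$ for all $t\in\T$.
\item If $M$ has principal orbit-type stratum $\Sigma$, then $\lambda_M$ generates a Hamiltonian $\T$-action on $M_\reg\coloneqq\mu^{-1}(\Sigma_\reg)$.
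\end{enumerate}
A coadjoint orbit $\O$ is \emph{rigid} for $\lambda$ if each $h\in C^\infty(\O)$ that is $\T$-invariant on $\O_\reg$ is constant on every fiber of $\lambda\vert_\O$.
\end{definition}

By (ii), the regular fibers are $\T$-orbits. We use $A$ to identify $\Delta_\eta$ with a convex body in $\R^u$. A function $h$ as in the definition then has the form $F\circ a$ on $\O_\reg$, with $F\in C^\infty(\Delta_\eta^\circ)$, and
\begin{equation}\label{eq:Xh}
X_h=\sum_{i=1}^u\frac{\partial F}{\partial a_i}X_{a_i}
=\sum_{i=1}^u\frac{\partial F}{\partial a_i}\frac{\partial}{\partial\theta_i}\qquad\text{on }\O_\reg.
\end{equation}
Since $\O_\reg$ is dense, $h$ is constant on the fiber over $c\in\Delta_\eta$ whenever $F$ has a limit at $c$.

\subsection{The Hoffman--Lane systems}\label{sec:HL}
The universal implosion \cite{GJS} is a quotient $E$ of $G\times\t_+^*$ with symplectic pieces $E_\sigma=(G/[G_\sigma,G_\sigma])\times\sigma$. The torus $T$ acts on $E$ by right multiplication. The map $\mu_L:E\to\g^*$, $([g],\eta)\mapsto\Ad_g^*\eta$, is a proper surjection whose fibers are the $T$-orbits. It restricts to a Poisson map $E_\sigma\to\Sigma$, which is a principal $G_\sigma/[G_\sigma,G_\sigma]$-bundle.

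We use the construction of Hoffman--Lane for a string valuation, whose value semigroup is saturated. The following facts come from \cite[Theorems 1.1 and 6.2, and Propositions 6.4, 6.5, 6.8, and 6.9]{HL}. Our conventions are those of \cite[Section 4.3]{CP}.

\begin{theorem}[Hoffman--Lane]\label{thm:HL}
There are an embedding $T\subset\T$ with dual projection $p$, a normal affine toric variety $X$ with compact torus $\T$ and moment map $\Psi:X\to\R^b$, and continuous maps $\varphi:E\to X$ and $\lambda_\HL:\g^*\to\R^b$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item The map $\varphi$ is surjective and $T$-equivariant, $\Psi\circ\varphi=\lambda_\HL\circ\mu_L$, and $p\circ\lambda_\HL=\pi$.
\item The image $\Lambda=\Psi(X)$ is the rational polyhedral cone defining $X$. The fibers of $\Psi$ are the $\T$-orbits. Over the relative interior of a face of $\Lambda$, the isotropy algebra is the annihilator of that face.
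\item Let $X_\sigma^{\mathrm{sm}}$ be the smooth locus of the toric piece $\Psi^{-1}(\Lambda_\sigma)$. Then $\varphi^{-1}(X_\sigma^{\mathrm{sm}})$ is open and dense in $E_\sigma$, and $\varphi$ maps it symplectomorphically onto $X_\sigma^{\mathrm{sm}}$.
\item Condition \textup{(iv)} of Definition \ref{def:datum} holds. On each coadjoint orbit, $\lambda_\HL$ generates a completely integrable torus action on a dense open subset.
\end{enumerate}
\end{theorem}

By normality, $X_\sigma^{\mathrm{sm}}$ contains the preimage of $\Lambda_\sigma^\circ$ and those of the relative interiors of the facets of $\Lambda_\sigma$.

\begin{proposition}\label{prop:HLdatum}
The map $\lambda_\HL$ is a universal Gelfand--Cetlin datum.
\end{proposition}
\begin{proof}
Put $X_\sigma^\circ=\Psi^{-1}(\Lambda_\sigma^\circ)$. Parts (a) and (c) identify $\Sigma_\reg$ with $X_\sigma^\circ/T$, so the $\T$-action descends to $\Sigma_\reg$ with moment map $\lambda_\HL$. A quotient torus $\T^\Sigma$ of dimension $\frac12\dim E_\sigma=\dim\sigma+u$ acts freely on $X_\sigma^\circ$, and its orbits are the fibers of $\Psi$. As $\Lambda_\sigma^\circ$ is contractible, there are global action-angle coordinates $X_\sigma^\circ\cong\Lambda_\sigma^\circ\times\T^\Sigma$ \cite{Du}. Split $\T^\Sigma$ as the product of the image of $T$ and $\U(1)^u$. The actions and angles of the second factor descend to $\Sigma_\reg$ and give Condition (ii).

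In particular, $\dim\Delta_\eta=u$. By (d), $\lambda_\HL\vert_{\O_\eta}$ has rank $u$ on a dense open set. This set is mapped into $\Delta_\eta^\circ$, which completes the proof of Condition (i).

For Condition (iii), properness lets us pass to a subsequence and choose lifts $e_n\to e$ of $\zeta_n\to\zeta$. Let $e_n'$ be the unique point with $\varphi(e_n')=t\cdot\varphi(e_n)$. The points $\mu_L(e_n')=t\cdot\zeta_n\in G\cdot\zeta_n$ are bounded, so we may assume that $e_n'\to e'$. Continuity gives $\varphi(e')=t\cdot\varphi(e)$, whence $\mu_L(e')=t\cdot\zeta$. This argument applies to every subsequence, so $t\cdot\zeta_n\to t\cdot\zeta$.
\end{proof}

\subsection{Existence of data with rigid orbits}\label{sec:perturb}
In the next lemma, the lengths of tangent vectors are measured with the inner product on $\g^*$.

\begin{lemma}\label{lem:fast}
Let $\lambda$ be a universal Gelfand--Cetlin datum. Suppose that every regular fiber in $\O$ contains a point $\zeta$ with
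\begin{equation}\label{eq:fast}
\Bigl\lVert\sum_{i=1}^uv_iX_{a_i}(\zeta)\Bigr\rVert\geq\lVert v\rVert\qquad\text{for all }v\in\R^u.
\end{equation}
Then $\O$ is rigid.
\end{lemma}
\begin{proof}
Evaluating \eqref{eq:Xh} at these points gives $\lVert\nabla F\rVert\leq\max_\O\lVert X_h\rVert$ on $\Delta_\eta^\circ$. This set is convex, so $F$ is Lipschitz and has a limit at every point of $\Delta_\eta$.
\end{proof}

\begin{theorem}\label{thm:existence}
Let $\lambda$ be a universal Gelfand--Cetlin datum, and let $\varepsilon>0$. There is a homeomorphism $\psi$ of $\g^*$ that preserves each coadjoint orbit, moves each point by less than $\varepsilon$, and makes $\lambda\circ\psi$ a universal Gelfand--Cetlin datum for which every orbit is rigid.
\end{theorem}
\begin{proof}
List the strata $\Sigma_1,\dots,\Sigma_N$ in order of non-decreasing dimension. We modify the datum once for each stratum. The $k$th modification will move points by less than $\delta\coloneqq\varepsilon/N$, fix $\Sigma_1,\dots,\Sigma_{k-1}$ pointwise, and produce a datum satisfying \eqref{eq:fast} on all orbits in $\Sigma_k$. The theorem then follows from Lemma \ref{lem:fast}.

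Write $\Sigma=\Sigma_k$, and let $\lambda$ be the datum obtained so far. We may assume that $u>0$. The set
\[
\Omega\coloneqq\Sigma_\reg\cup\Sigma_{k+1}\cup\dots\cup\Sigma_N
\]
is open in $\g^*$, and $\Sigma_\reg$ is a closed submanifold of it. Identify $\Sigma_\reg$ with $\Lambda_\sigma^\circ\times(\R/2\pi\Z)^u$.

We first choose the supports of the modification. Take a locally finite cover of $\Lambda_\sigma^\circ$ by compact sets $Q_1,Q_2,\dots$. After subdividing each into finitely many pieces, we may assume that the diameter of $Q_j\times\{\theta\}$ in $\g^*$ is less than $\delta/2$ and tends to zero as $j\to\infty$, uniformly in $\theta$. Choose distinct points $\theta^1,\theta^2,\dots$ of $(\R/2\pi\Z)^u$, and put $S_j\coloneqq Q_j\times\{\theta^j\}$. These compact sets are pairwise disjoint and locally finite in $\Omega$. They therefore have pairwise disjoint open neighborhoods $U_j\subset\Omega$, again locally finite in $\Omega$, whose diameters are less than $\delta$ and tend to zero.

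The vector fields $X_{\theta_1},\dots,X_{\theta_u}$ are linearly independent on the compact set $S_j$. We can thus choose $R_j>0$ so large that
\begin{equation}\label{eq:Rj}
\Bigl\lVert\sum_iv_i\bigl(X_{a_i}-R_jX_{\theta_i}\bigr)(\zeta)\Bigr\rVert\geq\lVert v\rVert
\qquad\text{for all }\zeta\in S_j\text{ and }v\in\R^u.
\end{equation}
Choose $H_j\in C_c^\infty(U_j)$ whose restriction to $\Sigma$ equals $\frac12R_j\lVert\theta-\theta^j\rVert^2$ near $S_j$. The sum $H=\sum_jH_j$ is smooth on $\Omega$, and its Hamiltonian flow for the Lie--Poisson structure is complete. Let $\psi$ be the time-one map on $\Omega$, extended by the identity. It preserves each coadjoint orbit and each $U_j$. Since the diameters of the $U_j$ tend to zero, $\psi$ and $\psi^{-1}$ are uniform limits of finite products of the time-$(\pm1)$ maps of the $H_j$. Hence $\psi$ is a homeomorphism of $\g^*$, and it moves points by less than $\delta$.

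We next check that $\lambda\circ\psi$ is a universal Gelfand--Cetlin datum. Its image is still $\Lambda$, and its regular sets are the sets $\psi^{-1}((\Sigma_i)_\reg)$. On each of these, $\psi$ is the identity or a Poisson diffeomorphism onto $(\Sigma_i)_\reg$. Conditions (i) and (ii) are therefore inherited. Condition (iii) is inherited because the new actions are conjugate to the old ones by a homeomorphism of $\g^*$. Let $M$ be a Hamiltonian $G$-space. A non-constant trajectory of $H\circ\mu$ on $\mu^{-1}(\Omega)$ stays in a compact set of the form $(G\cdot m)\cap\mu^{-1}(\operatorname{supp}H_j)$, so this flow is complete. Its time-one map is a symplectomorphism covering $\psi$, and conjugation by it gives Condition (iv).

Finally, $\psi$ fixes $S_j$ pointwise, and $a\circ\psi=a-R_j(\theta-\theta^j)$ near $S_j$ in $\Sigma$. Thus $X_{a_i\circ\psi}=X_{a_i}-R_jX_{\theta_i}$ on $S_j$. The sets $Q_j$ cover $\Lambda_\sigma^\circ$, so every regular fiber of $\lambda\circ\psi$ in $\Sigma$ meets some $S_j$. Inequality \eqref{eq:Rj} now gives \eqref{eq:fast} for $\lambda\circ\psi$.
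\end{proof}

\subsection{Rigidity without perturbation}\label{sec:maslov}
We return to $\lambda=\lambda_\HL$. Let $\mathcal W_\sigma$ be the union of the cones $p(\mathcal F)$, where $\mathcal F$ ranges over those faces of $\overline{\Lambda_\sigma}$ with $\dim p(\mathcal F)<\dim\sigma$. It lies in finitely many hyperplanes of the span of $\sigma$. The proof below uses Ruelle's asymptotic Maslov index \cite{Ru}, together with the contribution of an elliptic singularity to the Maslov index of a Liouville torus; see \cite{FR}.

\begin{theorem}\label{thm:maslov}
If $\eta\in\sigma\setminus\mathcal W_\sigma$, then $\O_\eta$ is rigid for $\lambda_\HL$.
\end{theorem}
\begin{proof}
Write $\O=\O_\eta$ and $\Delta=\Delta_\eta$. Let $h$ and $F$ be as in \eqref{eq:Xh}, and let $c$ be a boundary point of $\Delta$. We must show that $F$ has a limit at $c$. Give $\O$ its invariant K\"ahler structure.

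We first trivialize a power of $\det T\O$ near $\lambda^{-1}(c)$. This line bundle is associated to $\mu_L^{-1}(\O)\to\O$ through a character $\chi$ of $T$ that is trivial on $T\cap[G_\sigma,G_\sigma]$. Let $\mathcal F$ be the face of $\overline{\Lambda_\sigma}$ with $c\in\mathcal F^\circ$, and choose $x\in\Psi^{-1}(c)$. Since $\eta\notin\mathcal W_\sigma$, the sets $p(\mathcal F)$ and $\sigma$ have the same span. By Theorem \ref{thm:HL}(b), the Lie algebra of $T\cap\T_x$ is then $\t\cap[\g_\sigma,\g_\sigma]$. It follows that $\chi^k$ is trivial on $T\cap\T_x$ for some $k\geq1$. Extend $\chi^{-k}$ to a character of $\T/\T_x\cong\Psi^{-1}(c)$, and pull it back along $\varphi$. The result is a continuous unit section of $(\det T\O)^{k}$ over $\lambda^{-1}(c)$. Extending and smoothing it gives a smooth unit section $s$ on a neighborhood $W$ of this fiber. Choose an open ball $V\subset\R^u$ about $c$ with $\O\cap a^{-1}(\overline V)\subset W$.

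We now bound one directional derivative of $F$. A Lagrangian subspace $L\subset T_\zeta\O$ with $\zeta\in W$ has a phase $\Theta(L)\in\U(1)$, defined by
\[
(e_1\wedge\dots\wedge e_u)^{\otimes2k}=\Theta(L)\,s(\zeta)^{\otimes2}
\]
for any orthonormal basis $e_1,\dots,e_u$ of $L$. The flow of $h$ lifts to a smooth flow on the Lagrangian Grassmannian bundle of $\O$. By compactness, the derivative of $\Theta$ along the lifted flow is bounded by a constant $C$ over $\O\cap a^{-1}(\overline V)$. Apply $\Theta$ to the tangent spaces of the regular fibers. This gives a smooth map
\[
\vartheta:(V\cap\Delta^\circ)\times(\R/2\pi\Z)^u\longrightarrow\U(1).
\]
As $V\cap\Delta^\circ$ is convex, we have $\vartheta=\exp i(\langle w,\theta\rangle+\phi)$ for some $w\in\Z^u$ and smooth real function $\phi$. The flow of $h$ preserves each regular fiber, and hence its tangent spaces. Equation \eqref{eq:Xh} therefore gives $\lvert\langle w,\nabla F\rangle+X_h\phi\rvert\leq C$. The function $X_h\phi$ has mean zero on each fiber, so
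\begin{equation}\label{eq:maslov}
\lvert\langle w,\nabla F\rangle\rvert\leq C\qquad\text{on }V\cap\Delta^\circ.
\end{equation}

We next show that $w$ or $-w$ points strictly into $\Delta$ at $c$. Consider a facet of $\Delta$ containing $c$, with primitive inward normal $n\in\Z^u$. Choose $c'\in V$ in its relative interior. Since $\eta\notin\mathcal W_\sigma$, each face of $\overline{\Lambda_\sigma}$ whose relative interior meets $\Delta$ cuts out a face of $\Delta$ of the same codimension. Thus $c'$ lies in the relative interior of a facet of $\Lambda_\sigma$. By Theorem \ref{thm:HL}(c), the toric $\U(1)^u$-action on $\O_\reg$ extends smoothly across $\lambda^{-1}(c')$. Its local normal form there is $\C\times T^*\U(1)^{u-1}$, with $\langle n,a\rangle=\frac12\lvert z\rvert^2+\text{constant}$. A nearby orbit of the circle generated by $\langle n,a\rangle$ bounds a small disc in the $\C$-factor, and this disc lies in $W$. The tangent spaces of the regular fiber along its boundary form a loop of Maslov index $\pm2$. The sign depends only on orientation conventions. Computing the degree of $\vartheta$ on this loop gives $\langle w,n\rangle=\pm2k$, with the same sign for every facet through $c$. After replacing $w$ with $-w$ if necessary, we may assume that this sign is positive.

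It follows that there is $r_0>0$ such that $y+rw\in V\cap\Delta^\circ$ for all $0<r\leq r_0$ and all $y\in\Delta$ near $c$. If $y\in\Delta^\circ$, then \eqref{eq:maslov} gives $\lvert F(y)-F(y+rw)\rvert\leq Cr$. Let $y\to c$ with $r$ fixed. Since $F$ is continuous at $c+rw$, all limiting values of $F$ at $c$ lie within $Cr$ of $F(c+rw)$. As $r$ is arbitrarily small, $F$ has a limit at $c$.
\end{proof}

\section{The abelianization theorem at all levels}
Fix a universal Gelfand--Cetlin datum $\lambda$ and a Hamiltonian $G$-space $M$ with principal orbit-type stratum $\Sigma$. Section \ref{sec:descent} transfers invariant functions from $M$ to coadjoint orbits, and Section \ref{sec:proof} deduces the main result.

\subsection{Invariant functions along group orbits}\label{sec:descent}
The set $M_\reg=\lambda_M^{-1}(\Lambda_\sigma^\circ)$ is open. It is dense because, by Definition \ref{def:datum}(i), it meets each $G$-orbit in $\mu^{-1}(\Sigma)$ in a dense subset. Hence $(\lambda_M,M_\reg)$ is a densely defined Hamiltonian $\T$-action. The map $\mu:M_\reg\to\Sigma_\reg$ is Poisson, and therefore $\T$-equivariant.

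\begin{proposition}\label{prop:descent}
Let $f\in C^\infty(M)^\T$ and $m\in M$, and put $\O=G\cdot\mu(m)$. There is a function $h\in C^\infty(\O)$, invariant under $\T$ on $\O_\reg$, such that $f=h\circ\mu$ on $G\cdot m$.
\end{proposition}
\begin{proof}
Since $\pi\circ\mu=p\circ\lambda_M$, Proposition \ref{prop:stabilizer} applies to $f$. It says that $f$ is constant on the fibers of the surjective submersion $\mu:G\cdot m\to\O$. This defines the smooth function $h$.

Let $\zeta\in\O_\reg$ and $t\in\T$. Note that $\O$ need not lie in $\Sigma$. Choose $m'\in G\cdot m$ over $\zeta$, and a sequence $m_n\in M_\reg$ converging to $m'$. By the observation following \eqref{eq:inclusion}, we have $t\cdot m_n=g_n\cdot m_n$ for some $g_n\in G$. Pass to a subsequence with $g_n\to g$. Definition \ref{def:datum}(iii) gives
\[
\mu(g\cdot m')=\lim\mu(t\cdot m_n)=\lim t\cdot\mu(m_n)=t\cdot\zeta.
\]
Consequently $h(t\cdot\zeta)=f(g\cdot m')=\lim f(t\cdot m_n)=\lim f(m_n)=h(\zeta)$.
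\end{proof}

\subsection{Proof of the abelianization theorem}\label{sec:proof}

\begin{theorem}[Abelianization at all levels]\label{thm:main}
Let $\lambda$ be a universal Gelfand--Cetlin datum, and let $\O\subset\g^*$ be any coadjoint orbit. The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item The orbit $\O$ is rigid for $\lambda$.
\item For every Hamiltonian $G$-space $M$ and every $\xi\in\O$, the inclusion $\mu^{-1}(\xi)\subset\lambda_M^{-1}(\lambda(\xi))$ induces an isomorphism $M\sll{\xi}G\simeq M\sll{\lambda(\xi)}\T$.
\end{enumerate}
In particular, for the data of Theorem \ref{thm:existence}, this isomorphism exists for all $M$ and all $\xi\in\g^*$.
\end{theorem}
\begin{proof}
Assume (i), and let $f\in C^\infty(M)^\T$ and $m\in\lambda_M^{-1}(\lambda(\xi))$. By rigidity, the function $h$ of Proposition \ref{prop:descent} is constant on $\lambda^{-1}(\lambda(\xi))$. Hence $f$ is constant on $(G\cdot m)\cap\lambda_M^{-1}(\lambda(\xi))$, and Proposition \ref{prop:criterion} gives (ii).

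Conversely, apply (ii) to $M=\O$. Each space $\O\sll{\xi}G$ is a point, so each $\O\sll{\lambda(\xi)}\T$ is a point. By Definition \ref{def:reduction}, this means that $\O$ is rigid.
\end{proof}

\begin{remark}\label{rem:CP}
Let $\Sigma$ be the principal orbit-type stratum of $M$, and suppose that $\xi\in\Sigma_\reg$. The set $\Lambda_\sigma^\circ$ is open in $\overline{\Lambda_\sigma}\supset\lambda_M(M)$. Lemma \ref{lem:dense} therefore identifies $M\sll{\lambda(\xi)}\T$ with the ordinary quotient $M_\reg\sll{\lambda(\xi)}\T$. For $\lambda=\lambda_\HL\circ\psi$, our map is then that of \cite{CP}, applied to the composite with $\psi$ of the generalized Gelfand--Cetlin datum in \cite[Section 4.3]{CP}. Moreover, $\Sigma_\reg$ meets every orbit in $\Sigma$. Thus every reduction at a level in $\Sigma$ is isomorphic to an ordinary torus quotient of $M_\reg$.
\end{remark}

\section{The classical systems and an obstruction}
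Section \ref{sec:classical} treats the original systems of Guillemin--Sternberg, without using toric degenerations. Section \ref{sec:obstruction} explains why ordinary torus quotients cannot replace those of Definition \ref{def:reduction}.

\subsection{Unitary and special orthogonal groups}\label{sec:classical}
Let $G$ be $\U(n)$ or $\operatorname{SO}(n)$. Consider the standard chain $G=G_0\supset G_1\supset\dots\supset G_l=\{e\}$, in which $G_k$ is $\U(n-k)$ or $\operatorname{SO}(n-k)$. Write $q_k:\g^*\to\g_k^*$ for restriction and $\pi_k$ for the sweeping map of $G_k$. The classical Gelfand--Cetlin system is $\lambda=(\pi_k\circ q_k)_{0\leq k<l}$, and $\T$ is the product of the maximal tori of the $G_k$.

Given $M$, put $\mu_k=q_k\circ\mu$, and let $\Sigma^{(k)}\subset\g_k^*$ be the principal orbit-type stratum for the $G_k$-action. The map $\lambda_M$ generates a Hamiltonian $\T$-action on the dense open set $D=\bigcap_k\mu_k^{-1}(\Sigma^{(k)})$ \cite{GSgc,LaneT}, and $D$ is a union of its fibers. We also use the multiplicity-free property of the chain: two points of a coadjoint orbit of $G_k$ are $G_{k+1}$-conjugate whenever their restrictions to $\g_{k+1}$ are; see \cite{GSthimm} and \cite[Section 2]{CL}.

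\begin{theorem}\label{thm:classical}
For the classical system, inclusion induces an isomorphism $M\sll{\xi}G\simeq M\sll{\lambda(\xi)}\T$ for every Hamiltonian $G$-space $M$ and every $\xi\in\g^*$.
\end{theorem}
\begin{proof}
Let $f\in C^\infty(M)^\T$. We prove the following by descending induction on $k$: if $m'\in G_k\cdot m$ and $\pi_j(\mu_j(m))=\pi_j(\mu_j(m'))$ for all $j\geq k$, then $f(m)=f(m')$. The case $k=l$ is trivial, and the case $k=0$ is the hypothesis of Proposition \ref{prop:criterion}.

Let $k<l$. The multiplicity-free property provides $g\in G_{k+1}$ such that $m''\coloneqq g\cdot m$ satisfies $\mu_k(m'')=\mu_k(m')$. The points $m''$ and $m'$ lie in one $G_k$-orbit, so they differ by an element of $(G_k)_{\mu_k(m')}$. Proposition \ref{prop:stabilizer}, applied to $G_k$, gives $f(m'')=f(m')$. We also have $\mu_j(m'')=\mu_j(m')$ for all $j>k$. The inductive hypothesis therefore applies to $m$ and $m''$, and gives $f(m)=f(m'')$.
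\end{proof}

\subsection{An obstruction at non-regular levels}\label{sec:obstruction}
If $\xi$ is regular, then every non-empty $M\sll{\xi}G$ is an ordinary torus quotient by Remark \ref{rem:CP}. No other level has this property.

\begin{theorem}\label{thm:obstruction}
Let $\xi\in\g^*\setminus\g^*_\reg$. There is a Hamiltonian $G$-space $M$ such that $M\sll{\xi}G$ is not homeomorphic to any reduction of a symplectic manifold by an everywhere defined Hamiltonian torus action.
\end{theorem}
\begin{proof}
For a space $Y$, let $Y^{\mathrm{man}}$ be the open set of points that have Euclidean neighborhoods. We compare the local fundamental groups of this set for the two kinds of quotient.

The group $G_\xi$ contains a copy of $\operatorname{SO}(3)$ or $\operatorname{SU}(2)$. It thus contains a finite non-abelian solvable group $\Gamma$, namely the dihedral group of order $6$ or its double cover. Let $V=\C[\Gamma]$ be the regular representation, and let $\Gamma$ act on $T^*G$ by right translation. Left translation makes $M\coloneqq(T^*G\times V)/\Gamma$ a Hamiltonian $G$-space, and
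\[
M\sll{\xi}G\cong\bigl((G_\xi\backslash G)\times V\bigr)/\Gamma.
\]
Since $\Gamma$ fixes the identity coset, this space has an open subset homeomorphic to $Y=V'/\Gamma$, where $V'=(\g/\g_\xi)\oplus V$. Each non-identity element of $\Gamma$ has a fixed subspace of real codimension at least $4$ in $V'$.

We claim that $Y^{\mathrm{man}}$ is the image of the free locus. Consider a point of $V'$ whose stabilizer $\Gamma'$ is minimal among the non-trivial stabilizers. Near its image, $Y$ is the product of a Euclidean space and the cone on $S/\Gamma'$, where $\Gamma'$ acts freely on a sphere $S$ of dimension at least $3$. Solvability gives $H_1(S/\Gamma';\Z)\neq0$, so the local homology is not that of a manifold. Such points are dense in the non-free locus, which proves the claim. Let $B\subset Y$ be the image of an open ball about the origin. The free locus in that ball is simply connected, so $\pi_1(B\cap Y^{\mathrm{man}})\cong\Gamma$. Inclusions of such balls induce isomorphisms of these groups.

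On the other hand, a torus quotient is locally homeomorphic to $Y'=\Phi^{-1}(0)/H$ near the origin. Here $H$ is a compact abelian group acting diagonally on $\C^d$ with quadratic moment map $\Phi$ \cite[Theorem 5.1]{SL}. The map $[z]\mapsto(\lvert z_1\rvert^2,\dots,\lvert z_d\rvert^2)$ sends $Y'$ onto a polyhedral cone $P$. Over the relative interior of a $j$-dimensional face, it is a trivial bundle whose fiber is a $j$-dimensional torus. The preimage $Y^*$ of $P^\circ$ is therefore a dense open manifold in $Y'$, and its complement has dimension at most $\dim Y^*-2$. Put $B'=\{[z]\mid\lVert z\rVert<r\}$ for $r>0$. The set $B'\cap Y^*$ is homotopy equivalent to a torus. A closed subset of codimension at least two does not locally separate a manifold \cite[Chapter IV]{HW}, so
\[
\pi_1(B'\cap Y^*)\longrightarrow\pi_1(B'\cap(Y')^{\mathrm{man}})
\]
is surjective. Its target is therefore abelian.

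If $M\sll{\xi}G$ were homeomorphic to a torus quotient, we could choose neighborhoods $B_1\subset B'\subset B_2$ of the origin of $Y$, with $B_1$ and $B_2$ of the first kind and $B'$ of the second. An automorphism of $\Gamma$ would then factor through an abelian group, which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACG}
\textsc{Arms, J.~M., Cushman, R.~H., and Gotay, M.~J.}
A universal reduction procedure for Hamiltonian group actions.
In \emph{The geometry of Hamiltonian systems}, MSRI Publ., vol.~22, Springer, New York, 1991, pp.~33--51.

\bibitem{BMZ}
\textsc{Bouloc, D., Miranda, E., and Zung, N.~T.}
Singular fibers of the Gelfand--Cetlin system on $\mathfrak u(n)^*$.
arXiv:1803.08332.

\bibitem{CL}
\textsc{Carlson, J.~D., and Lane, J.}
The topology of Gelfand--Zeitlin fibers.
arXiv:2107.02721.

\bibitem{CKO}
\textsc{Cho, Y., Kim, Y., and Oh, Y.-G.}
Lagrangian fibers of Gelfand--Cetlin systems.
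arXiv:1911.04132.

\bibitem{CP}
\textsc{Crooks, P., and Pound, M.}
Generalized Gelfand--Cetlin data and abelianization.
arXiv:2610.05422.

\bibitem{CW}
\textsc{Crooks, P., and Weitsman, J.}
Gelfand--Cetlin abelianizations of symplectic quotients.
\emph{Pacific J. Math.} \textbf{333} (2024), no.~2, 253--271.

\bibitem{Du}
\textsc{Duistermaat, J.~J.}
On global action-angle coordinates.
\emph{Comm. Pure Appl. Math.} \textbf{33} (1980), no.~6, 687--706.

\bibitem{FR}
\textsc{Foxman, J.~A., and Robbins, J.~M.}
The Maslov index and nondegenerate singularities of integrable systems.
arXiv:math-ph/0411017.

\bibitem{GJS}
\textsc{Guillemin, V., Jeffrey, L., and Sjamaar, R.}
Symplectic implosion.
\emph{Transform. Groups} \textbf{7} (2002), no.~2, 155--184.

\bibitem{GSgc}
\textsc{Guillemin, V., and Sternberg, S.}
The Gelfand--Cetlin system and quantization of the complex flag manifolds.
\emph{J. Funct. Anal.} \textbf{52} (1983), no.~1, 106--128.

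\bibitem{GSthimm}
\textsc{Guillemin, V., and Sternberg, S.}
On collective complete integrability according to the method of Thimm.
\emph{Ergodic Theory Dynam. Systems} \textbf{3} (1983), no.~2, 219--230.

\bibitem{HMM}
\textsc{Hilgert, J., Manon, C., and Martens, J.}
Contraction of Hamiltonian $K$-spaces.
arXiv:1509.06406.

\bibitem{HL}
\textsc{Hoffman, B., and Lane, J.}
Stratified gradient Hamiltonian vector fields and collective integrable systems.
\emph{J. Eur. Math. Soc.} (2025), doi:10.4171/JEMS/1659.

\bibitem{HW}
\textsc{Hurewicz, W., and Wallman, H.}
\emph{Dimension theory}.
Princeton University Press, Princeton, 1941.

\bibitem{LaneT}
\textsc{Lane, J.}
Convexity and Thimm's trick.
\emph{Transform. Groups} \textbf{23} (2018), no.~4, 963--987.

\bibitem{LaneC}
\textsc{Lane, J.}
The geometric structure of symplectic contraction.
arXiv:1709.10329.

\bibitem{LMTW}
\textsc{Lerman, E., Meinrenken, E., Tolman, S., and Woodward, C.}
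Non-abelian convexity by symplectic cuts.
\emph{Topology} \textbf{37} (1998), no.~2, 245--259.

\bibitem{MW}
\textsc{Marsden, J.~E., and Weinstein, A.}
Reduction of symplectic manifolds with symmetry.
\emph{Rep. Math. Phys.} \textbf{5} (1974), no.~1, 121--130.

\bibitem{Ru}
\textsc{Ruelle, D.}
Rotation numbers for diffeomorphisms and flows.
\emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} \textbf{42} (1985), no.~1, 109--115.

\bibitem{SL}
\textsc{Sjamaar, R., and Lerman, E.}
Stratified symplectic spaces and reduction.
\emph{Ann. of Math. (2)} \textbf{134} (1991), no.~2, 375--422.

\end{thebibliography}
\end{document}
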